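\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\hecke}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bs}{\backslash}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}
\title[Siegel modular forms and a Hecke orbit]{Siegel modular forms (mod $p$) and the Hecke orbit of a superspecial point}
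\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending a theorem of Serre, Ghitza proved that Siegel modular forms (mod $p$) of genus $g$ and algebraic modular forms (mod $p$) on $\GU_g(B)$ carry the same systems of Hecke eigenvalues; here $B$ is the quaternion algebra ramified at $p$ and $\infty$. We give a short proof, by evaluating modular forms on the prime-to-$p$ Hecke orbit of one superspecial abelian variety and on the orbits of its infinitesimal deformations. The proof needs no description of the superspecial locus, no Dieudonn\'e theory, no Kodaira--Spencer map or Hasse invariant, and no lifting of weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A congruence such as Ramanujan's $\tau(\ell)\equiv 1+\ell^{11}\pmod{691}$ says that two modular forms have the same Hecke eigenvalues modulo a prime $p$. This leads one to ask which systems of eigenvalues occur modulo $p$ when the weight is allowed to vary. Let $B$ be the quaternion algebra over $\Q$ whose ramified places are $p$ and $\infty$. In a letter to Tate, Serre gave the following answer.

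\begin{thm}[\cite{Ser96}]
A system of Hecke eigenvalues occurs in the elliptic modular forms (mod $p$) of some weight and level if and only if it occurs in the locally constant $\overline{\F}_p$-valued functions on $(B\otimes\A)^\times/B^\times$.
\end{thm}

Gross \cite{Gro99} placed such functions in a general theory of algebraic modular forms, and Ghitza used that theory to extend Serre's result to higher genus. The purpose of this paper is to give a simpler proof of Ghitza's theorem. The terms in the statement are defined in \S\ref{sect:forms}.

\begin{thm}[\cite{Ghi03,Ghi04}]\label{thm:main}
Let $g>1$ and $N\geq 3$, and let $p$ be any prime not dividing $N$. For a system $\chi$ of Hecke eigenvalues away from $pN$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\chi$ occurs in the Siegel modular forms (mod $p$) of genus $g$, level $N$ and some weight $\rho$;
\item[(ii)] $\chi$ occurs in the algebraic modular forms (mod $p$) on $\GU_g(B)$ of level $U$ and some weight $\tau$.
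\end{enumerate}
The weights may be taken irreducible on both sides.
\end{thm}

Ghitza's argument has three parts. He identifies the superspecial locus, equipped with suitable bases of differentials, with a double coset space; this uses canonical $\F_{p^2}$-structures, quasi-polarized Dieudonn\'e modules and the classification of quaternion hermitian forms. He takes the leading term of an eigenform along that locus and interprets it through the Kodaira--Spencer isomorphism. For the converse, he lifts weights from $\GU_g(\F_{p^2})$ to $\GL_g$ by a theorem of Steinberg, and applies Serre vanishing on a compactification.

Reduzzi \cite{Red}, Goldring and Koskivirta \cite[\S11]{GK19}, Terakado and Yu \cite{TY} and Reppen \cite{Rep} have carried the theorem, or its geometric part, to other Shimura varieties. In the most general versions the double coset space comes from Rapoport--Zink uniformization, leading terms are studied through the conormal sequence, and the converse uses a nowhere vanishing Hecke-invariant section together with Serre vanishing. For Shimura curves, Fam and Ghitza \cite{FG26} give an explicit proof based, like Serre's, on the Hasse invariant.

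Our proof works with the ring $k[P]$ of regular functions on the frame bundle $P$ of the Hodge bundle, which contains the forms of all weights at once. Fix a supersingular elliptic curve $E$ and a point $y_0$ of $P$ with abelian variety $E^g$. Evaluation on the Hecke orbit of an infinitesimal deformation of $y_0$ turns an element of $k[P]$ into a function on an adelic group, and it commutes with the Hecke operators by their definition. There are then two steps.
\begin{itemize}
\item A nonzero eigenform is nonzero on the orbit of some deformation. Endomorphisms of $E^g$ that are $p$-adically close to $1$ lift to this deformation, so we obtain an algebraic eigenform with some level at $p$. A $p$-group acting in characteristic $p$ fixes a nonzero vector, and this lowers the level to $U$.
\item The orbit of $y_0$ itself is a copy of the finite double coset space of level $U$. Since $P$ is quasi-affine, every function on this orbit extends to $P$.
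\end{itemize}
We never need to know that the orbit exhausts the superspecial locus, and our only computation with $E$ at $p$ is the action of $\End(E)$ on its cotangent line. The substantial results we quote are Deuring's description of $\End(E)$ and three general properties of the Siegel moduli space (Theorem~\ref{thm:moduli}), none of which involves the superspecial locus. Like Theorem~\ref{thm:main} itself, the proof gives no bound on $\rho$.

Several ideas are borrowed. The closest precedent for our evaluation maps is Howe's $p$-adic Jacquet--Langlands correspondence for $\GL_2$ \cite{How}, which evaluates modular forms on a fibre of the Hodge--Tate period map and proves that this is injective with dense image. An embedding of the double coset space in a frame bundle appears in \cite{TY}, and implicitly in \cite{Ser96,Ghi03}. Lowering the level by a fixed vector is a step in Serre's letter. The lifting of endomorphisms is Drinfeld's argument from the proof of the Serre--Tate theorem \cite[\S1.1]{Kat81}. What we have not seen elsewhere is its use in place of leading terms, and the use of quasi-affineness in place of vanishing theorems and the lifting of weights.

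In \S\ref{sect:forms} we give the definitions and remove the weights from the problem. In \S\ref{sect:orbit} we construct the evaluation maps and prove the theorem.

\section{Modular forms (mod $p$)}\label{sect:forms}

Fix $g$, $N$ and $p$ as in Theorem~\ref{thm:main}. Put $k=\overline{\F}_p$, $\hat\Z^p=\prod_{\ell\neq p}\Z_\ell$, $\A^p=\hat\Z^p\otimes\Q$ and $\A_f=\Q_p\times\A^p$. For an abelian scheme $A$ we write $A^t$ for the dual and $\omega_A$ for the module of invariant differentials.

\subsection{Algebraic modular forms}

Let $E$ be a supersingular elliptic curve over $k$. By Deuring's theorem, $\oh=\End(E)$ is a maximal order in $B$, and $\oh\otimes\Z_\ell=\End(T_\ell E)$ for $\ell\neq p$. The ring $\oh_p=\oh\otimes\Z_p$ is the valuation ring of the division algebra $B_p=B\otimes\Q_p$. For a uniformizer $\pi$ we have $\pi^2\oh_p=p\oh_p$ and $\oh_p/\pi\oh_p=\F_{p^2}$, and the reduced norm $B_p^\times\to\Q_p^\times$ is onto. See \cite[Chapters 13 and 42]{Voi21}.

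Let $A_0=E^g$, with the product polarization $\lambda_0$. The Rosati involution of $\End(A_0)=M_g(\oh)$ is the conjugate transpose $x\mapsto x^\dagger$. For a commutative ring $S$ put
$$
G(S)=\{x\in\GL_g(\oh\otimes S): x^\dagger x=\nu(x)\cdot 1\text{ for some }\nu(x)\in S^\times\},
$$
so that $G(\Q)=\GU_g(B)$. Let $\Lambda=\prod_{\ell\neq p}T_\ell A_0$. The Rosati involution is the adjoint for the Weil pairing, so
$$
G(\hat\Z^p)=\GSp(\Lambda),\qquad G(\A^p)=\GSp(\Lambda\otimes\Q).
$$

Let $K$ be the kernel of the surjection $G(\hat\Z^p)\to\GSp(\Lambda/N\Lambda)$. For $m\geq 1$ put
$$
U_p(m)=\{x\in G(\Z_p):x\equiv 1\bmod\pi^m\},\qquad
\Omega_m=(U_p(m)\times K)\bs G(\A_f)/G(\Q).
$$
The sets $\Omega_m$ are finite \cite[Proposition 4.3]{Gro99}, and we write $k[\Omega_m]$ for the space of functions $\Omega_m\to k$. The level in Theorem~\ref{thm:main} is $U=U_p(1)\times K$, and we abbreviate $\Omega_1$ to $\Omega$.

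The finite group $\bar G=G(\Z_p)/U_p(1)=\GU_g(\F_{p^2})$ acts on $\Omega$ on the right by $x\cdot u=u^{-1}x$. For a representation $\tau$ of $\bar G$ on a finite-dimensional $k$-vector space $W_\tau$, the space of \emph{algebraic modular forms} of weight $\tau$ and level $U$ is
$$
M(\tau,U)=\{F:\Omega\to W_\tau\ :\ F(x\cdot u)=\tau(u)^{-1}F(x)\text{ for all }u\in\bar G\}.
$$
Gross uses representations over $\F_p$; this gives the same eigenvalues (\S\ref{sect:conventions}).

Let $\ell\nmid pN$ and $h\in G(\Q_\ell)$, and write $G(\Z_\ell)hG(\Z_\ell)=\bigsqcup_i G(\Z_\ell)h_i$. The Hecke operator $T_h$ acts on functions on $\Omega_m$ by
\begin{equation}\label{eq:hecke_alg}
(T_hF)(x)=\sum_i F(h_ix).
\end{equation}
These double cosets generate the Hecke algebra $\hecke$, which is commutative \cite[Chapter 3]{AZ95}. A \emph{system of eigenvalues} is a ring homomorphism $\chi:\hecke\to k$. It \emph{occurs} in an $\hecke\otimes k$-module $M$ if the eigenspace $M[\chi]$ is nonzero.

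\subsection{Siegel modular forms}

Let $X$ be the moduli scheme over $k$ of triples $(A,\lambda,\alpha_N)$, where $(A,\lambda)$ is a principally polarized abelian scheme of dimension $g$ and $\alpha_N$ is a symplectic similitude from $A[N]$ onto $\Lambda/N\Lambda\cong(\Z/N\Z)^{2g}$. The Hodge bundle $\E$ on $X$ has fibres $\omega_A$. Its frame bundle $P\to X$ classifies quadruples $(A,\lambda,\alpha_N,\eta)$ with $\eta$ a basis of $\omega_A$, and is a right $\GL_g$-torsor.

For a finite-dimensional rational representation $\rho:\GL_g\to\GL(W_\rho)$ over $k$, with associated vector bundle $\E_\rho$, the space of \emph{Siegel modular forms} of weight $\rho$ and level $N$ is
$$
M_\rho(N)=H^0(X,\E_\rho)=\{\text{morphisms }f:P\to W_\rho\ :\ f(z\cdot u)=\rho(u)^{-1}f(z)\text{ for all }u\in\GL_g\}.
$$
We use the following foundational results.

\begin{thm}\label{thm:moduli}
\leavevmode
\begin{enumerate}
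\item[(a)] $X$ is smooth and quasi-projective, and $\GSp(\Lambda/N\Lambda)$ permutes its connected components transitively \cite[\S\S IV.5--6]{FC90}.
\item[(b)] The line bundle $\det\E$ is ample on $X$ \cite[Theorem V.2.5]{FC90}.
\item[(c)] (Koecher's principle \cite[\S2]{Lan16}.) Since $g>1$, the space $M_\rho(N)$ is also the space of sections of the canonical extension of $\E_\rho$ to a toroidal compactification of $X$. In particular, it is finite-dimensional.
\end{enumerate}
\end{thm}

By (c), it does not matter whether forms are defined on a compactification, as in \cite{Ghi03}, or on $X$, as in \cite{Ghi04}.

We recall the Hecke action; see \cite[\S VII.3]{FC90}. Let $\ell\nmid pN$. An \emph{$\ell$-quasi-isogeny} $\phi:(A,\lambda)\to(A',\lambda')$ is an invertible element of $\Hom(A,A')\otimes\Z[1/\ell]$ that preserves the principal polarizations up to a power of $\ell$. It has \emph{type $h$} if its matrix in symplectic bases of the $\ell$-adic Tate modules lies in $G(\Z_\ell)hG(\Z_\ell)$. The algebra $\hecke$ acts on the ring $k[P]$ of global regular functions on $P$, and coordinatewise on each $M_\rho(N)$, by
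\begin{equation}\label{eq:hecke_siegel}
(T_hf)(A,\lambda,\alpha_N,\eta)=\sum_{\phi\text{ of type }h}f\big(A',\lambda',\alpha_N\phi^{-1},(\phi^*)^{-1}\eta\big).
\end{equation}
Here the $\phi$ are taken up to isomorphism of the target. Over any base they are parametrized by a finite \'etale cover, and the sum is the trace from that cover. The operators $T_h$ commute with $\GL_g$.

\subsection{Removing the weights}

The groups $\GL_g$ and $\bar G$ act on $k[P]$ and $k[\Omega]$ by $(uf)(z)=f(z\cdot u)$. As for any action of a linear algebraic group on a variety, $k[P]$ is a union of finite-dimensional rational representations \cite[Chapter 1, \S1]{MFK94}. Sending a vector-valued form $f$ to the map $\xi\mapsto\xi\circ f$ on linear forms gives isomorphisms of Hecke modules
\begin{equation}\label{eq:hom}
M_\rho(N)=\Hom_{\GL_g}(W_\rho^\vee,k[P]),\qquad M(\tau,U)=\Hom_{\bar G}(W_\tau^\vee,k[\Omega]).
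\end{equation}

\begin{lem}\label{lem:weights}
A system $\chi$ occurs in some $M_\rho(N)$ if and only if it occurs in $k[P]$. It occurs in some $M(\tau,U)$ if and only if it occurs in $k[\Omega]$. In both cases the weight may be taken irreducible.
\end{lem}

\begin{proof}
By \eqref{eq:hom} we have $M_\rho(N)[\chi]=\Hom_{\GL_g}(W_\rho^\vee,k[P][\chi])$. If this is nonzero, so is $k[P][\chi]$. If $k[P][\chi]$ is nonzero, it contains a finite-dimensional irreducible representation, and we take $\rho$ to be its dual. The same argument applies to $\bar G$ and $k[\Omega]$.
\end{proof}

\section{Evaluation on a Hecke orbit}\label{sect:orbit}

Throughout this section $R$ denotes a finite-dimensional local $k$-algebra, with maximal ideal $\m$.

\subsection{Preliminary lemmas}

\subsubsection{Approximation at $p$}
Put $\Gamma_m=G(\Q)\cap U_p(m)$, and embed this group diagonally in $G(\A^p)$. The next lemma is a case of weak approximation. We include the classical proof by the Cayley transform; for the choice of signs in it, compare \cite{LO91}.

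\begin{lem}\label{lem:approx}
The group $G(\Q)$ is dense in $G(\Q_p)$. Consequently $x\mapsto(1,x)$ induces a bijection
$$
K\bs G(\A^p)/\Gamma_m\xrightarrow{\ \sim\ }\Omega_m.
$$
\end{lem}

\begin{proof}
The closure of $G(\Q)$ is a subgroup containing the matrices $b\cdot 1$ with $b\in B_p^\times$, and their multipliers exhaust $\Q_p^\times$. So it suffices to approximate an element $u$ with $u^\dagger u=1$.

For any square matrix $u$ over $B_p$ there is a diagonal matrix $d$ with entries $\pm1$ such that $d+u$ is invertible. Indeed, choose $d_{11}$ with $d_{11}+u_{11}\neq 0$, clear the rest of the first column by row operations, and apply induction to the remaining block. Since $d\in G(\Q)$, we may replace $u$ by $du$ and assume that $1+u$ is invertible. Then $s=(1-u)(1+u)^{-1}$ satisfies $s^\dagger=-s$ and $u=(1-s)(1+s)^{-1}$. Approximate $s$ by matrices $t\in M_g(B)$ with $t^\dagger=-t$. The elements $(1-t)(1+t)^{-1}$ lie in $G(\Q)$ and approximate $u$.

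As $U_p(m)$ is open, we get $G(\Q_p)=U_p(m)G(\Q)$, so the map in the statement is onto. It is injective because $(1,x')\in(U_p(m)\times K)(1,x)\gamma$ with $\gamma\in G(\Q)$ forces $\gamma\in\Gamma_m$.
\end{proof}

From now on we identify these two sets. Formula \eqref{eq:hecke_alg} is unchanged.

\subsubsection{Lifting endomorphisms}
A homomorphism of abelian schemes over $R$ is determined by its special fibre, by the rigidity lemma \cite[Corollary 6.2]{MFK94}. In the other direction we have the following.

\begin{lem}[Drinfeld]\label{lem:drinfeld}
Suppose $\m^n=0$, and let $A$ be an abelian scheme over $R$ with special fibre $A_0$. For every $b\in\End(A_0)$, the endomorphism $p^nb$ lifts to $A$.
\end{lem}

\begin{proof}
Let $S$ be an $R$-algebra. The reduction map $A(S)\to A_0(S/\m S)$, $a\mapsto\bar a$, is onto because $A$ is smooth. Its kernel is killed by $p^n$, since for $i\geq1$ the kernel of $A(S/\m^{i+1}S)\to A(S/\m^iS)$ is the $k$-vector space $\Lie(A)\otimes_R(\m^iS/\m^{i+1}S)$. Hence
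$$
a\longmapsto p^n\cdot(\text{any lift of }b(\bar a))
$$
is a well-defined endomorphism of $A(S)$. It is functorial in $S$, so it defines an endomorphism of $A$, whose special fibre is $p^nb$.
\end{proof}

\subsection{Construction of the orbit}

We need the usual action of $G(\A^p)$ on abelian schemes with full prime-to-$p$ level structure \cite[\S4]{Del71}. Over $R$ it can be constructed directly.

Let $A$ be an abelian scheme over $R$. Finite \'etale $R$-schemes are constant, so $A$ has the same prime-to-$p$ torsion as its special fibre. Put $TA=\prod_{\ell\neq p}T_\ell A$ and $VA=TA\otimes\Q$. By a \emph{quasi-isogeny} we mean an invertible element $\phi$ of $\Hom(A,A')\otimes\Z_{(p)}$. It induces isomorphisms $VA\to VA'$ and $\phi^*:\omega_{A'}\to\omega_A$. If $\phi(TA)=TA'$, then $\phi$ is an isomorphism of abelian schemes, because a homomorphism that kills $A[r]$ is divisible by $r$.

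Let $Y(R)$ be the set of isomorphism classes of quadruples $y=(A,\lambda,\alpha,\eta)$, where $(A,\lambda)$ is principally polarized of dimension $g$ over $R$, $\alpha:TA\xrightarrow{\sim}\Lambda$ is a symplectic similitude, and $\eta$ is a basis of $\omega_A$. Reducing $\alpha$ modulo $N$ gives a point $[y]\in P(R)$.

\begin{prop}\label{prop:action}
Let $y=(A,\lambda,\alpha,\eta)\in Y(R)$ and $x\in G(\A^p)$. There is a unique element $xy=(A',\lambda',\alpha',\eta')$ of $Y(R)$ admitting a quasi-isogeny $\phi:A\to A'$ with
\begin{equation}\label{eq:action}
\alpha'\phi=x\alpha,\qquad \phi^*\eta'=\eta,\qquad \phi^t\lambda'\phi=c\lambda\quad\text{for some positive }c\in\Z_{(p)}^\times.
\end{equation}
This defines an action of $G(\A^p)$ on $Y(R)$. We have $[y]=[y']$ if and only if $y'\in Ky$. For $f\in k[P]$, and $h$, $h_i$ as in \eqref{eq:hecke_alg}, we have
\begin{equation}\label{eq:hecke_orbit}
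(T_hf)([y])=\sum_i f([h_iy]).
\end{equation}
\end{prop}

\begin{proof}
Let $L=(x\alpha)^{-1}\Lambda\subset VA$, and choose $r$ prime to $p$ with $TA\subset r^{-1}L$. Let $A'$ be the quotient of $A$ by the finite constant subgroup $r^{-1}L/TA$, and let $\phi$ be $r^{-1}$ times the quotient map. Then $\phi(L)=TA'$. Let $c$ be the positive element of $\Z_{(p)}^\times$ for which $\nu(x)/c$ is a unit of $\hat\Z^p$, and define $\alpha'$, $\eta'$, $\lambda'$ by \eqref{eq:action}. The isomorphism $\alpha':TA'\to\Lambda$ matches the Weil pairings of $\lambda'$ and $\lambda_0$ up to a unit. So the quasi-isogeny $\lambda'$ is bijective on Tate modules, and is therefore an isomorphism. A positive multiple of $\lambda'$ is a polarization, so $\lambda'$ is a principal polarization. This proves existence.

If $\phi_1$ and $\phi_2$ belong to two solutions, then $\phi_2\phi_1^{-1}$ is bijective on Tate modules, hence an isomorphism. It preserves the level structures and the bases. It preserves the principal polarizations up to a positive scalar, which is $1$ by degrees. This proves uniqueness, and composing quasi-isogenies shows that we have an action.

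For $u\in G(\hat\Z^p)$ we have $uy=(A,\lambda,u\alpha,\eta)$, which gives the assertion about $K$.

Finally, an $\ell$-quasi-isogeny $\phi$ out of $(A,\lambda)$ is determined up to isomorphism by the lattice $\phi^{-1}(TA')$. It has type $h$ exactly when this lattice is one of the distinct lattices $(h_i\alpha)^{-1}\Lambda$. Since $h_i$ has component $1$ at the primes dividing $N$, the corresponding term of \eqref{eq:hecke_siegel} is $f([h_iy])$.
\end{proof}

Choose any basis $\eta_0$ of $\omega_{A_0}$ and put $y_0=(A_0,\lambda_0,\id,\eta_0)\in Y(k)$. A \emph{deformation} of $y_0$ is an element $y=(A,\lambda,\id,\eta)$ of some $Y(R)$ whose special fibre is $y_0$.

\begin{prop}\label{prop:stab}
\leavevmode
\begin{enumerate}
\item[(a)] The stabilizer of $y_0$ in $G(\A^p)$ is $\Gamma_1$.
\item[(b)] If $y\in Y(R)$ is a deformation of $y_0$ and $\m^n=0$, then $\Gamma_{2n+2}$ fixes $y$.
\end{enumerate}
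\end{prop}

\begin{proof}
(a) The multiplier is positive on $G(\Q)$, since $B$ is definite. So by \eqref{eq:action} the stabilizer consists of those $\gamma\in G(\Z_{(p)})$ that act trivially on $\omega_{A_0}=\omega_E^{\oplus g}$. The action of $\oh$ on the line $\omega_E$ is given by a ring homomorphism $\oh/p\oh\to k$. This kills the nilpotent element $\pi$, and is then injective on the field $\oh_p/\pi\oh_p$. Hence $\gamma$ acts trivially if and only if $\gamma\equiv1\bmod\pi$.

(b) An element $\gamma\in\Gamma_{2n+2}$ has the form $1+p^{n+1}b$ with $b\in\End(A_0)\otimes\Z_{(p)}$. By Lemma~\ref{lem:drinfeld} it lifts to $\phi=1+p\beta$ with $\beta\in\End(A)\otimes\Z_{(p)}$. The element $\gamma^{-1}$ lifts as well. By rigidity, $\phi$ is invertible and $\phi^t\lambda\phi=\nu(\gamma)\lambda$. Moreover $\phi$ acts as $\gamma$ on $VA=VA_0$, and it acts trivially on $\omega_A$ because $pR=0$. Thus $\phi$ satisfies \eqref{eq:action} with $x=\gamma$ and target $y$, so $\gamma y=y$.
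\end{proof}

\subsection{The evaluation maps}

Let $y\in Y(R)$ be a deformation of $y_0$, and choose $m$ such that $\Gamma_m$ fixes $y$; for $y=y_0$ take $m=1$. The point $[xy]$ depends only on the class of $x$ in $K\bs G(\A^p)/\Gamma_m=\Omega_m$. We can therefore define
$$
\ev_y:k[P]\longrightarrow k[\Omega_m]\otimes_kR,\qquad \ev_y(f)(x)=f([xy]).
$$
This map commutes with $\hecke$: apply \eqref{eq:hecke_orbit} to $xy$ and compare with \eqref{eq:hecke_alg}.

\begin{prop}\label{prop:eval}
\leavevmode
\begin{enumerate}
\item[(a)] For every nonzero $f\in k[P]$ there is a deformation $y$ of $y_0$ with $\ev_y(f)\neq0$.
\item[(b)] The map $\ev_{y_0}:k[P]\to k[\Omega]$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Choose a connected component of $P$ on which $f$ is nonzero. Since $\GL_g$ is smooth and connected, Theorem~\ref{thm:moduli}(a) shows that this component is integral and contains a point $z=[uy_0]$ with $u\in G(\hat\Z^p)$. The germ of $f$ at $z$ is then nonzero. By Krull's intersection theorem, its image in $R=\mathcal{O}_{P,z}/\m_z^n$ is nonzero for some $n$. Let $(A,\lambda,\alpha_N,\eta)\in P(R)$ be the tautological point, and put $y=(A,\lambda,\id,\eta)$. This is a deformation of $y_0$. The tautological point is $[uy]$, because $\alpha_N$ is determined by its special fibre. Hence $\ev_y(f)(u)\neq0$.

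(b) By Propositions~\ref{prop:action} and~\ref{prop:stab}(a), the map $x\mapsto[xy_0]$ embeds the finite set $\Omega$ in $P(k)$. The pullback of $\det\E$ to $P$ is trivial. It is also ample, by Theorem~\ref{thm:moduli}(b) and because $P\to X$ is affine. A scheme with ample structure sheaf is quasi-affine \cite[\S5.1]{EGA}. So distinct points of $\Omega$ give distinct maximal ideals of $k[P]$, and the Chinese remainder theorem applies.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:weights}, we must show that $\chi$ occurs in $k[P]$ if and only if it occurs in $k[\Omega]$.

Let $f\in k[P][\chi]$ be nonzero. By Proposition~\ref{prop:eval}(a), some $\ev_y(f)$ is a nonzero element of $k[\Omega_m][\chi]\otimes_kR$. Thus $k[\Omega_m][\chi]\neq0$. The group $U_p(1)/U_p(m)$ acts on this eigenspace through left multiplication on $\Omega_m$. It is a finite $p$-group, being a subgroup of $1+M_g(\pi\oh_p/\pi^m\oh_p)$. The $\F_p$-span of the orbit of a nonzero vector is finite of order divisible by $p$, so the number of fixed points in it is divisible by $p$. There is therefore a nonzero fixed vector, and this is an element of $k[\Omega][\chi]$.

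Conversely, suppose that $\chi$ occurs in $k[\Omega]$. By Proposition~\ref{prop:eval}(b), some finite-dimensional $\GL_g$-stable subspace $W\subset k[P]$ is mapped onto $k[\Omega]$ by $\ev_{y_0}$. Let $M$ be the image of the natural map
$$
\Hom_{\GL_g}(W,k[P])\otimes_kW\longrightarrow k[P].
$$
Then $M$ contains $W$ and is stable under $\hecke$. It is finite-dimensional by \eqref{eq:hom} and Theorem~\ref{thm:moduli}(c). We finish in the standard way (compare \cite[Proposition 1.2.2]{AS86}). Since $\hecke$ is commutative, $M$ is the direct sum of its generalized eigenspaces, and the surjection $M\to k[\Omega]$ maps each of them onto the corresponding generalized eigenspace of $k[\Omega]$. The one belonging to $\chi$ is therefore nonzero, and it contains an eigenvector. So $\chi$ occurs in $k[P]$.
\end{proof}

\subsection{Agreement with other conventions}\label{sect:conventions}

\subsubsection{Weights over $\F_p$}
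In Gross's definition, $\tau$ is an irreducible representation of $\bar G$ over $\F_p$, and eigenvalues are taken in $M(\tau,U)\otimes_{\F_p}k$. As in \eqref{eq:hom}, this space is $\Hom_{\F_p[\bar G]}(W_\tau^\vee,k[\Omega])$. Since $\bar G$ is finite, a nonzero eigenspace $k[\Omega][\chi]$ contains an irreducible $\F_p[\bar G]$-module. So Lemma~\ref{lem:weights}, and with it Theorem~\ref{thm:main}, holds for these weights too.

\subsubsection{Normalization of the Hecke operators}
For $x\in G(\A^p)$ let $\varepsilon(x)\in\F_p^\times$ be the reduction of the number $c$ in the proof of Proposition~\ref{prop:action}. The character $\varepsilon$ is trivial on $K$ and on $\Gamma_1$, so it is a nowhere vanishing function on $\Omega$. For every integer $j$ we have $T_h(\varepsilon^jF)=\varepsilon(h)^j\varepsilon^jT_hF$. Hence the set of systems in Theorem~\ref{thm:main} does not change if, for a fixed $j$, each $T_h$ is replaced by $\varepsilon(h)^jT_h$ on either side.

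\end{document}
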